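\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fG}{\mathfrak G}

\title{\bf Self-similar solutions of the multidimensional Riemann problem\\ for the isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Riemann problem for the isentropic Euler system in three or more space dimensions has a self-similar entropy solution for all bounded data that are constant along rays and bounded away from vacuum. The adiabatic exponent is arbitrary, and no smallness, symmetry or regularity of the data is required. The solutions receive no energy from infinity and belong to a class with the weak--strong uniqueness property. In the plane, we obtain entropy solutions invariant under any one prescribed dilation.
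\end{abstract}

{\small\noindent{\bf 2020 Mathematics Subject Classification:} 35Q31, 35L65 (primary); 35C06, 76N10 (secondary)}

\section{Introduction}

The density $\vr$ and the velocity $u$ of an isentropic gas in $\R^d$ obey the \emph{Euler system}
\begin{equation}\label{euler}
\partial_t\vr+\Div(\vr u)=0,\qquad
\partial_t(\vr u)+\Div(\vr u\otimes u)+\nabla p=0,\qquad p=\vr^\gamma,\ \gamma>1.
\end{equation}
Entropy solutions satisfy, in addition, the local energy inequality
\begin{equation}\label{energy}
\partial_tE+\Div\big((E+p)u\big)\le0,\qquad E=\frac12\vr|u|^2+\frac p{\gamma-1}.
\end{equation}
In the \emph{Riemann problem}, the initial state is constant along each ray from the origin. Our standing hypothesis is
\begin{equation}\label{data}
\vr_0,\ u_0\ \text{bounded, measurable, homogeneous of degree zero},\qquad \inf\vr_0>0.
\end{equation}
Since the problem is invariant under dilations of $(t,x)$, one expects a solution depending only on $x/t$. For $d=1$, this is classical. For $d\ge2$, the existence of such a solution is a long-standing question:
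\begin{itemize}
\item The planar wave patterns were conjectured by Zhang, Zheng \cite{ZZ} and computed by Lax, Liu \cite{LL}, among others. Global solutions are known for special data, such as the rarefaction interactions of Li, Zheng \cite{LZ}. We refer to Chen, Feldman, and Xiang \cite{CFX} for the obstacles created by vorticity.
\item More is known for potential flow, see Chen, Feldman \cite{CF}, Elling, Liu \cite{EL}, Chen et al.\ \cite{CCHLW}, and for the Chaplygin gas, see Serre \cite{Se}. These works construct particular configurations.
\item For $d=3$, we know of no existence theorem covering general data, even if these are constant in octants or smooth on the unit sphere.
\end{itemize}

\subsection{Weak solutions and convex integration}

The method of De Lellis, Sz\'ekelyhidi \cite{DS} yields infinitely many entropy solutions for data with one flat interface generating a shock, see Chiodaroli, De Lellis, and Kreml \cite{CDK} and Klingenberg, Markfelder \cite{KM}. For those data a self-similar solution is known in advance, and the new solutions are not constructed to be self-similar. Without the requirement of self-similarity, Boutros, Markfelder \cite{BM} obtain global entropy solutions for a dense set of data. For the incompressible system, energy admissible solutions were recently obtained for all data of finite energy \cite{All}.

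Averaging over dilations restores the symmetry, but it produces at best a measure--valued solution in the sense of DiPerna \cite{DiP}. Its expected value is a \emph{dissipative solution}, cf.\ Breit, Feireisl, and Hofmanov\'a \cite{BFH}: the momentum equation contains a positive semi--definite Reynolds stress $\fR$. Replacing $\fR$ by true oscillations costs energy, and this energy need not be available.

\subsection{Main result}

Theorem \ref{main} gives an affirmative answer for all data \eqref{data}, all $\gamma>1$, and all $d\ge3$.

The velocity profile we obtain is locally bounded but may be unbounded at infinity. For such solutions, \eqref{energy} alone does not exclude an influx of energy from infinity. We therefore impose, and verify, an additional condition at infinity that is strong enough to imply weak--strong uniqueness.

\subsection{Dissipation versus Reynolds stress}

We first construct dissipative solutions that \emph{dissipate much more energy than their Reynolds stress is worth}. To this end, we limit the rate of compression,
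\[
\nabla^su\ge-\frac Kt\,I,
\]
where $\nabla^s$ is the symmetric gradient. The Lagrange multiplier of this constraint is a stress $\fR\ge0$ dissipating energy at the rate $(K/t)\tr\fR$. The constraint also yields a uniform bound on the velocity. For large $K$, there are two possibilities. Either the stress vanishes and we already have an entropy solution, or the dissipated energy pays for convex integration.

The duality between monotone fields and positive semi--definite stresses was exploited before by Cavalletti, Sedjro, and Westdickenberg \cite{CSW} and by Brenier \cite{Br}. The passage from generalized solutions to smooth subsolutions follows the plan of Sz\'ekelyhidi, Wiedemann \cite{SW}. The last step combines stationary convex integration, due to Choffrut, Sz\'ekelyhidi \cite{CS}, with Markfelder's treatment of the energy flux as an independent unknown \cite{Ma}.

Section \ref{S2} contains the definitions and the main theorem. Dissipative solutions are constructed in Section \ref{S3}, regularized in Section \ref{S4}, and converted into entropy solutions in Section \ref{S5}. Weak--strong uniqueness is proved in Section \ref{S6}.

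\section{Self-similar solutions}\label{S2}

\subsection{Entropy solutions}

Set $\xi=x/t$, $w=u-\xi$, and $U=(\vr,\vr u)$. For functions of $\xi$, relations \eqref{euler}, \eqref{energy} are equivalent to
\begin{align}
\Div(\vr w)+d\vr&=0,\label{p1}\\
\Div(\vr u\otimes w+pI)+d\vr u&=0,\label{p2}\\
\Div(Ew+pu)+dE&\le0.\label{p3}
\end{align}
Here $d$ is the dimension. The quantities under the divergence are called \emph{fluxes}.

\begin{Definition}[{\bf Self-similar entropy solution}]
A measurable pair $(\vr,u)$, $\vr\ge0$, is a \emph{self-similar entropy solution} if $E(1+|u|)\in L^1_{\rm loc}(\R^d)$, relations \eqref{p1}--\eqref{p3} hold in distributions, and
\begin{equation}\label{init}
(U,E(U))(\cdot/t)\to(U_0,E(U_0))\quad\text{in }L^1_{\rm loc}(\R^d)\text{ as }t\to0.
\end{equation}
\end{Definition}

We write $E(U|V)=E(U)-E(V)-\nabla E(V)\cdot(U-V)$ for the relative energy.

\begin{Lemma}[{\bf Initial data}]\label{Linit}
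Condition \eqref{init} holds provided
\begin{equation}\label{crit}
\limsup_{t\to0}\int\chi\,E\big(U(x/t)\,|\,U_*\big)\D x\le\int\chi\,E(U_0|U_*)\D x
\end{equation}
for all $0\le\chi\in C_c^\infty(\R^d)$ and all constants $U_*$ in the essential range of $U_0$.
\end{Lemma}

\begin{proof}
Given a ball and $\eta>0$, continuity of translations in $L^2_{\rm loc}$ yields a finite partition of unity $\chi_i$ on the ball and states $U_i$ in the essential range with $\sum\int\chi_iE(U_0|U_i)\le\eta$. As $E$ is convex, and uniformly convex near this compact range,
\[
|V-U_i|+|E(V)-E(U_i)|\le C\big(E(V|U_i)+E(V|U_i)^{1/2}\big).
\]
Apply this to $V=U(\cdot/t)$ and $V=U_0$. Then let $t\to0$ and $\eta\to0$.
\end{proof}

\subsection{Dissipative profiles}

Let $\omega(\xi)=e^{-|\xi|^2}$, and let $C_1=C_1(d,\gamma)$ be the constant of Lemma \ref{Lp} below. We allow a small localized force $-\ep\nabla\omega$, which will later make the Reynolds stress positive definite.

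\begin{Definition}[{\bf Dissipative profile}]
Let $K>0$ and $0\le\ep\le1$. A \emph{dissipative profile} consists of $0\le\vr\in L^\gamma_{\rm loc}$, $u\in L^\infty(\R^d)$, and Radon measures $\fR\ge0$ (symmetric matrix valued), $\pi\ge0$ (scalar), $\mathfrak f$ (vector valued), with the following properties.
\begin{enumerate}
\item {\bf Field equations.} Equation \eqref{p1} holds, and
\begin{equation}\label{d2}
\Div\big(\vr u\otimes w+(p+\pi)I+\fR\big)+d\vr u=-\ep\nabla\omega.
\end{equation}
\item {\bf Energy inequality.} With $\mathfrak E=E+\frac\pi{\gamma-1}$ and $\fG=(E+p)u+\mathfrak f-\xi\mathfrak E$,
\begin{equation}\label{d3}
\Div\fG+d\,\mathfrak E+K\tr\fR\le-\ep u\cdot\nabla\omega.
\end{equation}
\item {\bf Control of defects.} $\pi\le C_1\tr\fR$, and $|\mathfrak f|\le C\tr\fR$ for some $C$.
\item {\bf Initial data.} Condition \eqref{init} holds, and $\int(1+|\xi|)^{-d}\D\tr\fR<\infty$.
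\end{enumerate}
\end{Definition}

A dissipative profile with $\ep=0$ and $\fR=0$ is a self-similar entropy solution.

\subsection{Behaviour at infinity, main theorem}

We call a Radon measure $\nu$ \emph{negligible} if, for every $k$,
\[
\Big|\int\psi\D\nu\Big|\le C_k\sup_\xi\,(1+|\xi|)^{-k}\big(|\psi|+|\nabla\psi|\big)\quad\text{for all }\psi\in C^1_c(\R^d).
\]
This class is stable under multiplication by polynomials.

\begin{Definition}[{\bf Admissibility at infinity}]
A self-similar entropy solution is \emph{admissible at infinity} if its three fluxes differ by negligible measures from those of some dissipative profile with the same initial data.
\end{Definition}

Every self-similar entropy solution with bounded velocity has this property.

\begin{Theorem}[{\bf Existence of self-similar solutions}]\label{main}
Let $d\ge3$ and $\gamma>1$, and let the data satisfy \eqref{data}.

Then the Riemann problem has a self-similar entropy solution that is admissible at infinity. More precisely, at least one of the following holds:
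\begin{itemize}
\item[(a)] There is such a solution with $u\in L^\infty(\R^d)$ and $\nabla^su\ge-KI$, where $K=K(d,\gamma)$.
\item[(b)] There are infinitely many such solutions with a common smooth positive density and with $u\in L^\infty_{\rm loc}(\R^d)$.
\end{itemize}
\end{Theorem}

\section{Dissipative profiles with dominant dissipation}\label{S3}

\begin{Theorem}[{\bf Basic alternative}]\label{alt}
Let $d\ge2$ and $K\ge4$. There is $M$, depending only on $d,\gamma,K$, and the data, with the following property. For every $C_0>0$, there exists a dissipative profile with $|u|\le M$ and $\nabla^su\ge-KI$ such that
\[
\text{either}\quad\ep=0,\ \fR=0,\qquad\text{or}\quad0<C_0\ep<\tr\fR(\R^d)\le\infty.
\]
\end{Theorem}

The proof occupies the rest of this section.

\subsection{Approximate problem}

We use the entropy variables $\Lambda=(\lambda,u)\in\R^{1+d}$, setting
\[
\vr=\Big(\tfrac{\gamma-1}\gamma\big(\lambda+\tfrac12|u|^2\big)_+\Big)^{1/(\gamma-1)}.
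\]
As a function of $\Lambda$, the pressure is the Legendre transform of $E$ and is of class $C^1$. Thus
\begin{equation}\label{leg}
\nabla_\Lambda p=U,\qquad\Lambda\cdot U=E+p,\qquad\Lambda\cdot V-p\le E(V)\ \text{ for every }V.
\end{equation}

Let $M\ge\max\{4(1+\gamma),\|u_0\|_\infty\}$, $L\ge2M$, $N=d+1$, $\mu=L^{-2dN}$, and $0\le\ep\le1$. Denote by $\mathsf C\ge0$ the negative part of the matrix $\nabla^su+KI$, and put
\[
\mathsf R=\mu^{-1}|\mathsf C|^{N-2}\mathsf C,\qquad f=\mu^{-1}(1+E)(|u|-M)_+^{N-1}\frac u{|u|}.
\]
We seek $\Lambda\in W^{1,N}(B_L)$ such that, for all $\Theta=(\varphi_0,\varphi)\in W^{1,N}(B_L;\R^{1+d})$,
\begin{align}
&\int_{B_L}\Big[d\,U\cdot\Theta-(U\otimes w):\nabla\Theta-(pI+\mathsf R):\nabla\varphi+(f+\ep\nabla\omega)\cdot\varphi\Big]\nonumber\\
&\quad+\int_{B_L}\Big[\mu^2|\nabla\Lambda|^{N-2}\nabla\Lambda:\nabla\Theta+\mu|\Lambda|^{N-2}\Lambda\cdot\Theta\Big]
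=\int_{\partial B_L}\big[L\,U_0\cdot\Theta-p\,n\cdot\varphi\big].\label{app}
\end{align}
The second integral will be called viscous. The dissipation is
\[
\mathcal D=K\tr\mathsf R+\mu^{-1}|\mathsf C|^N+\mu^{-1}(1+E)(|u|-M)_+^N+\mu^2|\nabla\Lambda|^N+\mu|\Lambda|^N.
\]
By \eqref{leg} and the definition of $\mathsf R$,
\[
(U\otimes w):\nabla\Lambda+p\Div u=\Div(pw)+dp,\qquad-\mathsf R:\nabla u=K\tr\mathsf R+\mu^{-1}|\mathsf C|^N.
\]
Hence the choice $\Theta=\phi\Lambda$, with $\phi\ge0$ Lipschitz, gives
\begin{align}
&\int_{B_L}\Big[E(d\phi+\xi\cdot\nabla\phi)-\big((E+p)u+\mathsf Ru\big)\cdot\nabla\phi+\phi(\mathcal D+\ep u\cdot\nabla\omega)\Big]\nonumber\\
&\qquad\le L\int_{\partial B_L}\phi\,(U_0\cdot\Lambda-p)+\mu^{1/N}\int_{B_L}\mathcal D|\nabla\phi|,\label{en}
\end{align}
where we used $\mu^2|\nabla\Lambda|^{N-1}|\Lambda|\le\mu^{1/N}\mathcal D$. Note that
\begin{equation}\label{aux}
U_0\cdot\Lambda-p\le E(U_0),\qquad|u||\nabla\omega|\le(M+1)|\nabla\omega|+\tfrac14\mathcal D.
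\end{equation}

The viscous term and the term containing $\mathsf R$ form a bounded continuous monotone operator, since they are derivatives of convex functionals. The remaining terms are completely continuous, because $W^{1,N}(B_L)$ embeds compactly in $C(\overline{B_L})$. The above computation with $\phi=1$ shows coercivity. A bounded, coercive, pseudomonotone operator on a separable reflexive space is onto \cite{Bz}. Therefore \eqref{app} has a solution, and
\begin{equation}\label{glob}
\int_{B_L}\mathcal D\le CL^d.
\end{equation}
The coefficients of $\nabla\Theta$ and $\Theta$ in the viscous term are bounded by $\mu^{1/N}(1+\mathcal D)$. They are thus $O(L^{-d})$ in $L^1(B_L)$. Likewise, the last term in \eqref{en} is $O(L^{-d})\|\nabla\phi\|_\infty$.

\subsection{Uniform bounds}

In this subsection, $c$, $C$, and $C_2$ depend only on $d,\gamma$, and the data. We extend $U$ by zero outside $B_L$. For a bounded Lipschitz function $\psi(t,x)$ and $0<\tau\le1$, set
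\begin{equation}\label{phi}
\phi(\xi)=\int_0^\tau t^{d-1}\psi(t,t\xi)\D t.
\end{equation}
Then, for any bounded $g$ homogeneous of degree zero,
\begin{gather*}
d\phi+\xi\cdot\nabla\phi=\tau^d\psi(\tau,\tau\xi)-\int_0^\tau t^d(\partial_t\psi)(t,t\xi)\D t,\qquad
\nabla\phi=\int_0^\tau t^d(\nabla\psi)(t,t\xi)\D t,\\
L\int_{\partial B_L}\phi\,g=\int_{|x|<L\tau}\psi(|x|/L,x)\,g(x)\D x.
\end{gather*}
Since $p\le(\gamma-1)E$, Young's inequality gives
\begin{equation}\label{flux}
|(E+p)u+\mathsf Ru|\le2\gamma ME+\Big(\frac MK+1+\gamma\Big)\mathcal D\le2\gamma ME+\frac M2\mathcal D.
\end{equation}
Take $\psi=\exp(-2\gamma t-|x-y|/M)$. By \eqref{en}, \eqref{aux}, and \eqref{flux},
\[
\int E(x/\tau)\psi(\tau,x)\D x+\frac14\int_{B_L}\phi\,\mathcal D\le CM^d.
\]
Consequently, for all $y\in\R^d$ and $0<\tau\le1$,
\begin{equation}\label{loc}
\int_{B_M(y)}E(x/\tau)\D x\le C_2M^d,\qquad\int_{B_L}(1+|\xi|)^{-d}\mathcal D\le CM^d.
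\end{equation}

Next, let $\ell=M/(16K)$. Use $\Theta=(\phi,0)$ in \eqref{app}, with $\tau=1$ and with $\psi=\psi(x)$ a cutoff between $B_{\ell/2}(y)$ and $B_\ell(y)$. As $\vr|u|\le C(1+E)$, we get
\[
\liminf_{L\to\infty}\int_{B_\ell(y)}\vr\ge c\ell^d-CM^d/\ell=c(16K)^{-d}M^d-16CKM^{d-1}.
\]
We now fix $M$ so large that
\begin{equation}\label{mass}
\frac{M^2}{32}\liminf_{L\to\infty}\int_{B_\ell(y)}\vr>C_2M^d\quad\text{for all }y.
\end{equation}
All these estimates are uniform in $\ep$.

\subsection{Boundedness of the velocity}

Consider solutions of \eqref{app} with $L_j\to\infty$ and $\ep_j\to\ep$. By \eqref{glob}, $\|\mathsf C_j\|_{L^N}\to0$ and $u_j$ is bounded in $L^N_{\rm loc}$. Integrating the inequality
\[
|\nabla^su_j+KI|\le\Div u_j+dK+2\tr\mathsf C_j
\]
against a cutoff shows that $\nabla^su_j$ is bounded in $L^1_{\rm loc}$. Fields bounded in $L^1_{\rm loc}$ together with their symmetric gradients are precompact in $L^1_{\rm loc}$, see \cite{TS}. Along a subsequence, therefore,
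\[
u_j\to u\text{ a.e.},\qquad\vr_j\rightharpoonup\vr\text{ in }L^\gamma_{\rm loc},\qquad
\mathsf R_j\overset*\rightharpoonup\fR\ge0,\qquad p_j\overset*\rightharpoonup p(\vr)+\pi,
\]
where $\pi\ge0$ and $\nabla^su\ge-KI$.

\begin{Lemma}[{\bf The damping is inactive}]\label{Lu}
On any compact set, $|u_j|<M$, and hence $f_j=0$, for all large $j$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $\xi_j\to\xi_0$ with $|u_j(\xi_j)|\ge M$ and $u_j(\xi_j)/|u_j(\xi_j)|\to e$. Let $B=B_\ell(\xi_0+2\ell e)$. For $y\in B$ and large $j$, the direction $\theta=(y-\xi_j)/|y-\xi_j|$ satisfies $u_j(\xi_j)\cdot\theta\ge M/2$, and $|y-\xi_j|\le4\ell$. Integrating $\partial_\theta(u_j\cdot\theta)\ge-K-|\mathsf C_j|$ along the segment, we obtain
\[
\frac M2\le|u_j(y)|+4K\ell+\int_{[\xi_j,y]}|\mathsf C_j|\quad\text{for a.e. }y\in B.
\]
The $L^1(B)$ norm of the last term is at most
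\[
C\int_{B_{4\ell}(\xi_j)}|\mathsf C_j(y)|\,|y-\xi_j|^{1-d}\D y\le C\|\mathsf C_j\|_{L^N}\to0,
\]
because $N>d$. Thus $|u|\ge M/4$ a.e.\ in $B$. It follows that
\[
C_2M^d\ge\int_BE_j\ge\frac12\int_B\vr_j\min\{|u_j|,M/4\}^2\to\frac{M^2}{32}\int_B\vr,
\]
contrary to \eqref{mass}.
\end{proof}

\subsection{Pressure defect}

The densities need not converge strongly. However, their defect is bounded linearly by the stress. The next lemma is an $L^1$ estimate made possible by the sign of the pressure.

\begin{Lemma}[{\bf Pressure estimate}]\label{Lp}
Suppose $0\le p\in L^1(B_2)$ and $\nabla p=\Div\mathsf G$ in $B_2$, where $\mathsf G\in L^s(B_2)$ for some $s>1$. Then
\[
\fint_{B_1}p-\Big(\fint_{B_1}p^{1/\gamma}\Big)^\gamma\le C_1(d,\gamma)\fint_{B_2}|\mathsf G|.
\]
\end{Lemma}

\begin{proof}
Extend $\mathsf G$ by zero, and put $\eta=\|\mathsf G\|_{L^1}$ and $T=\Delta^{-1}\Div\Div$. For any test function $\chi$, duality gives
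\begin{equation}\label{dual}
\Big|\int\chi\,T\mathsf H\Big|\le C(\chi)\|\mathsf H\|_{L^1}.
\end{equation}
The function $p-T\mathsf G$ is harmonic in $B_2$, with gradient $\Div(\mathsf G-(T\mathsf G)I)$. By the mean value property and \eqref{dual}, this gradient is $O(\eta)$ in $B_{3/2}$. Hence, for some constant $m$,
\[
p=m+T\mathsf G+O(\eta)\quad\text{in }B_{3/2}.
\]
Fix a cutoff $\chi$ between $B_1$ and $B_{3/2}$. If $m\le0$, then $\int\chi p\le C\eta$ and we are done.

If $m>0$, the Calder\'on--Zygmund decomposition at height $m$, see \cite[Chapter II]{St}, gives $\mathsf G=\mathsf g+\mathsf b$ and a set $\Omega$ such that
\[
m|\Omega|+\|\mathsf b\|_{L^1}+\|T\mathsf b\|_{L^1(\Omega^c)}+m^{-1}\|T\mathsf g\|_{L^2}^2\le C\eta.
\]
Let $\beta(p)=p-m-\gamma m((p/m)^{1/\gamma}-1)$. By convexity, the quantity to be estimated is at most $\fint_{B_1}\beta(p)$. Moreover,
\[
0\le\beta(p)\le C\min\{|p-m|,|p-m|^2/m\}.
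\]
This gives $\int_{B_1\setminus\Omega}\beta(p)\le C\eta$. On $\Omega$, we use $|p-m|\le(p-m)+2m$ to get
\[
\int_\Omega\chi|p-m|\le|\Omega|^{1/2}\|T\mathsf g\|_{L^2}+\int\chi\,T\mathsf b-\int_{\Omega^c}\chi\,T\mathsf b+C\eta\le C\eta.\qedhere
\]
\end{proof}

Fix $y$ and $0<r<1$. Subtract $u(y)$ times the mass equation from the momentum equation in \eqref{app}. Write the terms of order zero as derivatives by integrating in $\xi_1$. For large $j$, Lemma \ref{Lu} yields $\nabla p_j=\Div\mathsf G_j$ in $B_{2r}(y)$, where $\mathsf G_j\in L^{N/(N-1)}$ and
\[
\fint_{B_{2r}(y)}|\mathsf G_j|\le\fint_{B_{2r}(y)}\Big[\tr\mathsf R_j+\vr_j|w_j||u_j-u(y)|+Cr(1+\vr_j)\Big]+o(1),
\]
locally uniformly in $y$. Apply the rescaled Lemma \ref{Lp} and integrate against a nonnegative test function of $y$. Let $j\to\infty$ and then $r\to0$. The second term in brackets disappears by H\"older's inequality and continuity of translations of $u$ in $L^{\gamma/(\gamma-1)}_{\rm loc}$. We conclude that
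\[
\pi\le C_1\tr\fR.
\]

\subsection{The limit is a dissipative profile}

Since $u_j\to u$ a.e.\ and locally boundedly, \eqref{app} gives \eqref{p1} and \eqref{d2}. Next,
\[
0\le\beta_j:=p_j-p(\vr)-p'(\vr)(\vr_j-\vr)\overset*\rightharpoonup\pi.
\]
Let $\mathfrak f$ be a weak-$*$ limit of $\frac\gamma{\gamma-1}\beta_ju_j+\mathsf R_ju_j$. Then $|\mathfrak f|\le C\tr\fR$, and \eqref{en} gives \eqref{d3}. The integrability of $(1+|\xi|)^{-d}\tr\fR$ follows from \eqref{loc}.

It remains to check the data. Let $U_*$ be in the essential range of $U_0$, and let $\Lambda_*=\nabla E(U_*)=(\lambda_*,u_*)$. Test \eqref{app} with $\phi(\Lambda-\Lambda_*)$, where $\phi$ is given by \eqref{phi} with $\psi=\chi(x)\ge0$, $\chi\in C_c^\infty$. As $|u_*|\le M$, the term $f\cdot(u-u_*)$ still dominates the corresponding part of $\mathcal D$. By \eqref{leg}, the boundary integrand is at most $L\phi$ times
\[
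U_0\cdot(\Lambda-\Lambda_*)-\Big(1-\frac ML\Big)p\le\Big(1-\frac ML\Big)E\Big(\frac{U_0}{1-M/L}\Big)-U_0\cdot\Lambda_*.
\]
The factor of $d\phi+\xi\cdot\nabla\phi$ is now $E-\Lambda_*\cdot U$, which equals $E(U|U_*)$ up to a constant. The remaining factor of $\nabla\phi$ is bounded by $C(1+E+\mathcal D)$. It contributes $O(\tau)$, by \eqref{loc}, the formula for $\nabla\phi$, and the resulting bound $|\nabla\phi|\le C\tau(1+|\xi|)^{-d}$. After using \eqref{aux}, the force contributes $O(\tau^d)$. Thus, in the limit,
\[
\int\chi\,E\big(U(x/\tau)|U_*\big)\D x\le\int\chi\,E(U_0|U_*)\D x+C(\chi)\tau,
\]
and Lemma \ref{Linit} applies.

\begin{proof}[Proof of Theorem \ref{alt}]
For each $k\ge1$, carry out the construction with $\ep_j\equiv1/k$, obtaining a stress $\fR^k$. If $\tr\fR^k(\R^d)>C_0/k$ for some $k$, the second alternative holds. Otherwise, select from the $k$-th sequence a solution of \eqref{app} with $L\ge k$ and $\int_{B_k}\tr\mathsf R\le(C_0+1)/k$. The construction applied to this diagonal sequence gives $\ep=0$ and $\fR=0$.
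\end{proof}

\section{Smooth subsolutions}\label{S4}

For a triple $z=(\vr,q,\Pi)$, with $\Pi$ symmetric, consider the linear system
\begin{equation}\label{lin}
\Div q+d\vr=0,\qquad\Div\Pi+(d+1)q=0,
\end{equation}
and put
\[
R(z)=\Pi-\frac{q\otimes q}\vr-p(\vr)I,\qquad
\widehat E(z)=\frac12\tr\Pi+q\cdot\xi+\frac12\vr|\xi|^2+\Big(\frac1{\gamma-1}-\frac d2\Big)p(\vr).
\]
With $q=\vr w$, we have $\widehat E=E+\frac12\tr R$. If $R(z)=0$, then \eqref{lin} is equivalent to \eqref{p1}, \eqref{p2}, whose fluxes are $q$ and $\Pi+\xi\otimes q$.

We apply Theorem \ref{alt} with
\begin{equation}\label{K}
K=4+\frac d2(1+dC_1),\qquad C_0=\int\omega_1,\qquad\omega_1=\frac{d^2}2\omega+M|\nabla\omega|.
\end{equation}
Its first alternative is case (a) of Theorem \ref{main}. Assume from now on the second one, and mark the dissipative profile by bars. The triple
\[
\bar z=(\bar\vr,\bar q,\bar\Pi'+\ep\omega I),\qquad\bar q=\bar\vr\bar w,\qquad\bar\Pi'=\bar\vr\bar w\otimes\bar w+(p(\bar\vr)+\pi)I+\fR,
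\]
solves \eqref{lin}. By \eqref{d3}, \eqref{K}, and $\pi\le C_1\tr\fR$,
\begin{equation}\label{slack}
\Div\fG+d\,\widehat E(\bar z)+\tr\fR\le\ep\omega_1,\qquad0<\int\ep\omega_1<\tr\fR(\R^d).
\end{equation}
Thus the energy of the whole stress has been paid for, and a surplus remains.

\begin{Proposition}[{\bf Smooth strict subsolution}]\label{Psub}
Let $d\ge2$. There exist a smooth solution $z$ of \eqref{lin} and a smooth field $G$ on $\R^d$ such that
\[
\vr>0,\qquad R(z)>0,\qquad\Div G+d\,\widehat E(z)\le0.
\]
Moreover, $z-\bar z$, $\widehat E(z)-\widehat E(\bar z)$, and $G-\fG$ are negligible.
\end{Proposition}

\subsection{Correctors}

Write $[g]=\int e^{2|\xi|^2}|g|$. Call a vector field \emph{balanced} if it is orthogonal to all fields $a+A\xi$ with $A$ skew--symmetric. Fix a radial mollifier $\kappa\ge0$ supported in $B_1$.

\begin{Lemma}\label{Ldiv}
\begin{itemize}
\item[(i)] Let $g$ be smooth, with $\int g=0$ and $\int e^{|\xi|^2/2}|g|<\infty$. Then $g=\Div X$ for a smooth negligible field $X$.
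\item[(ii)] Let $f$ be smooth and balanced, with $[f]\le\eta$. Then $f=-\Div\Sigma$, where $\Sigma$ is smooth and symmetric,
\[
\Sigma\ge-C\eta\,\omega I,\qquad\int e^{|\xi|^2/2}|\Sigma|\le C\eta,\qquad C=C(d).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose first that $g$ has zero mean and that all its derivatives are $O(e^{-a|\xi|^2})$. Fix $b\in C_c^\infty(\R)$ with $\int b=1$, and put $P_ig=b(\xi_i)\int g\D\xi_i$. Then $g=\sum_i(1-P_i)P_1\cdots P_{i-1}g$. Integrating the $i$-th term in $\xi_i$, we write $g$ as the divergence of a field with the same decay, with bounds depending linearly on those for $g$.

For (i), apply this to $g*\kappa$. The remainder is $\Div(k*g)$, where $k\in L^1$ is the compactly supported radial solution of $\Div k=\delta_0-\kappa$.

For (ii), choose a smooth $F\ge|f|$ with $[F]\le2\eta$, and a radial cutoff $\chi\ge0$ supported in $B_1$ and equal to one near $0$. With $\hat x=x/|x|$, define
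\[
\Sigma_1(\xi)=\frac d{|S^{d-1}|}\int\chi(x)\big(F(\xi-x)-f(\xi-x)\cdot\hat x\big)\frac{\hat x\otimes\hat x}{|x|^{d-1}}\D x\ge0.
\]
For any smooth $h$ on the sphere,
\[
\Div\big(h(\hat x)|x|^{1-d}\hat x\otimes\hat x\big)=\Big(\int_{S^{d-1}}h(\theta)\theta\D\theta\Big)\delta_0.
\]
Hence $\Div\Sigma_1=-f+f_1$, where $f_1$ is the convolution of $(F,f)$ with a smooth kernel supported in $B_1$. In particular, $|\partial^\alpha f_1|\le C_\alpha\eta\,\omega$. As $\Sigma_1$ is symmetric, $f_1$ is balanced.

By the first paragraph, $-f_{1,i}=\partial_jT_{ij}$. Since $f_1$ is balanced, $T_{ij}-T_{ji}$ has zero mean. It therefore equals $\partial_kS_{ijk}$, with $S_{ijk}=-S_{jik}$. The Belinfante symmetrization
\[
(\Sigma_2)_{ij}=\tfrac12(T_{ij}+T_{ji})+\tfrac12\partial_k(S_{ikj}+S_{jki})
\]
satisfies $\Div\Sigma_2=-f_1$ and $|\Sigma_2|\le C\eta\,\omega$. Take $\Sigma=\Sigma_1+\Sigma_2$.
\end{proof}

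\subsection{Proof of Proposition \ref{Psub}}

{\bf Step 1: Regularization.} We average over diffeomorphisms close to the identity, as in de Rham's regularization of currents \cite{dR}. Let $0<\sigma\le1$ be a continuous function, to be chosen small on each annulus. Using a partition of unity, pick smooth positive functions $\theta,\delta$ with
\[
\theta+|\nabla\theta|\le\sigma,\qquad\delta+|\nabla\delta|+|\nabla^2\delta|\le\frac\theta{4(\gamma+1)}.
\]
For $|y|<1$, put $\Psi_y(\xi)=\xi+\delta(\xi)y$ and $D_y=\nabla\Psi_y=I+y\otimes\nabla\delta$. Define
\[
\langle\nu_y\rangle=\int(\Psi_y)_\#\nu_y\;\kappa(y)\D y.
\]
If $\nu_y$ is a Radon measure times a smooth function of $(\xi,y)$, then $\langle\nu_y\rangle$ is a smooth function, as the substitution $y\mapsto\Psi_y(\xi)$ shows. Set
\[
z_1=(\vr_1,q_1,\Pi_1)=\Big(\langle\bar\vr\rangle,\ \langle D_y\bar q\rangle,\ \langle(1+\theta)D_y\bar\Pi'D_y^T\rangle+\ep\omega I\Big),\qquad G_1=\langle D_y\fG\rangle.
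\]
Testing with $\varphi\circ\Psi_y$ gives
\begin{equation}\label{reg}
\Div q_1+d\vr_1=0,\qquad\Div G_1+d\langle\widehat E(\bar z)\rangle+\langle\tr\fR\rangle\le\ep\langle\omega_1\rangle.
\end{equation}

The push--forward divides densities by $J=\det D_y\ge1-|\nabla\delta|$. Since $(1+\theta)(1-|\nabla\delta|)^{\gamma+1}\ge1$, we have
\[
(1+\theta)J^{-1}p(\bar\vr)D_yD_y^T\ge p(\bar\vr/J)I.
\]
The kinetic part $\bar q\otimes\bar q/\bar\vr$ transforms exactly, up to the factor $1+\theta\ge1$. By convexity of $q\otimes q/\vr+p(\vr)I$, it follows that $R(z_1)\ge\ep\omega I$. Here $q_1=0$ wherever $\vr_1=0$, and the quotient is zero there.

Let $f=\Div\Pi_1+(d+1)q_1$. Testing the momentum equation for $\bar z$ with $(1+\theta)D_y^T\varphi\circ\Psi_y$ gives
\[
|f|\le C\big\langle\sigma(1+|\bar q|+|\bar\Pi'|)\big\rangle+\big|\nabla\omega-\langle\nabla\omega\rangle\big|.
\]
If $g\in L^s_{\rm loc}$, $1\le s<\infty$, then $\langle g\rangle\to g$ in $L^s$ on a compact set as $\sigma\to0$ uniformly in its unit neighbourhood. We apply this to $\nabla\omega$, $\bar\vr$, and $p(\bar\vr)$. Apart from the pressure term, $\widehat E$ is linear in $z$ with smooth coefficients. Hence, given $\eta>0$, we can choose $\sigma$ so that
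\begin{equation}\label{small}
[f]+\big[\widehat E(z_1)-\langle\widehat E(\bar z)\rangle\big]<\eta.
\end{equation}
Decreasing $\sigma$ further, we also make $z_1-\bar z$, $G_1-\fG$, and $\langle\widehat E(\bar z)\rangle-\widehat E(\bar z)$ negligible, because $|\Psi_y(\xi)-\xi|+|D_y-I|\le\sigma$.

The force $f$ is balanced. Indeed, $f$ is the sum of the divergence of a negligible symmetric tensor and of $(d+1)(q_1-\bar q)$. For $\varphi=a+A\xi$ with $A$ skew--symmetric,
\[
D_y^T\varphi\circ\Psi_y-\varphi=\delta Ay+(y\cdot\varphi)\nabla\delta
\]
is odd in $y$. So both terms annihilate $\varphi$.

\medskip\noindent
{\bf Step 2: Removing the vacuum.} As $\vr_1\not\equiv0$, it is positive on some closed ball $\overline{B_r(\xi_*)}$. Take a smooth function $\vr_2$ of $s=|\xi-\xi_*|$ with zero integral, equal to $e^{-s}b(s)$ for $s\ge r$. Here $b>0$ is non--increasing and decays so fast that
\[
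|\vr_2|(1+\vr_1+|\vr_2|)^\gamma\le Ce^{-3|\xi|^2}.
\]
Let $q_2$ be the smooth radial solution of $\Div q_2+d\vr_2=0$. It is balanced, and $|q_2|\le C\vr_2$ for $s\ge r$. In that region,
\[
\frac{(q_1+q_2)\otimes(q_1+q_2)}{\vr_1+\vr_2}\le\frac{q_1\otimes q_1}{\vr_1}+\frac{q_2\otimes q_2}{\vr_2}.
\]
In the ball we use continuity. Thus, after adding a sufficiently small positive multiple of $(\vr_2,q_2,0)$ to $z_1$, we have $\vr_1>0$ and $R(z_1)\ge\frac12\ep\omega I$ everywhere. The new $f$ is balanced, and \eqref{reg}, \eqref{small}, and negligibility are preserved.

\medskip\noindent
{\bf Step 3: Momentum equation.} Let $z=z_1+(0,0,\Sigma)$, with $\Sigma$ from Lemma \ref{Ldiv}(ii). Then $z$ solves \eqref{lin}, and $R(z)>0$ if $\eta$ is small compared with $\ep$.

\medskip\noindent
{\bf Step 4: Energy inequality.} The smooth function
\[
g=\ep\langle\omega_1\rangle+d\big(\widehat E(z)-\langle\widehat E(\bar z)\rangle\big)
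\]
satisfies $\int e^{|\xi|^2/2}|g|<\infty$ and $\int g=C_0\ep+O(\eta)$. By \eqref{slack}, for small $\eta$ there is $g_0\in C_c^\infty$ with $0\le g_0\le\langle\tr\fR\rangle$ and $\int g_0=\int g$. Solve $\Div X=g_0-g$ by Lemma \ref{Ldiv}(i), and put $G=G_1+X$. By \eqref{reg},
\[
\Div G+d\,\widehat E(z)\le g_0-\langle\tr\fR\rangle\le0.
\]
All the corrections are negligible. \qed

\section{Convex integration}\label{S5}

\subsection{Differential inclusion}

We keep the density from Proposition \ref{Psub} fixed. Put $Q=G-\Pi\xi-\frac12|\xi|^2q$ and $h=\frac\gamma{\gamma-1}\vr^{\gamma-1}$, and define $Z=(w,S,F)$ by
\begin{equation}\label{Z}
q=\vr w,\qquad\Pi=pI+\vr S,\qquad Q=hq+\vr F.
\end{equation}
Let $k(w)=(w,w\otimes w,\frac12|w|^2w)$. If $Z=k(w)$, then $R=0$, $\widehat E=E$, and $G=Ew+pu$ with $u=w+\xi$. A perturbation $(\tilde q,\tilde\Pi,\tilde Q)$ of $(q,\Pi,Q)$ preserves both \eqref{lin} and the value of $\Div G+d\widehat E$ if
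\begin{equation}\label{pert}
\Div\tilde q=0,\qquad\Div\tilde\Pi+(d+1)\tilde q=0,\qquad\Div\tilde Q+\Big(1+\frac d2\Big)\tr\tilde\Pi=0.
\end{equation}

\begin{Lemma}[{\bf Oscillatory lemma}]\label{Losc}
Let $d\ge3$ and let $\Omega$ be a cube. There are bounded solutions of \eqref{pert} in $\R^d$, vanishing outside $\Omega$, for which the perturbed field satisfies $Z=k(w)$ a.e.\ in $\Omega$. They may be chosen to form a sequence converging to zero weakly in $L^2$.
\end{Lemma}

\begin{proof}
{\bf Convex hull.} Suppose that $R'=S-w\otimes w>0$, with eigenvalues $r_i$ and orthonormal eigenvectors $e_i$. Let $X_i$ be independent random variables with mean zero, taking as values the two roots of $X^2-(m_i/r_i)X-r_i$. Their variances are $r_i$ and their third moments are $m_i$. The expectation of $k(w+\sum X_ie_i)$ is
\[
\Big(w,\ S,\ \tfrac12|w|^2w+R'w+\tfrac12(\tr R')w+\tfrac12\sum m_ie_i\Big).
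\]
This equals $Z$ for a suitable choice of $m_i$, and the $X_i$ are bounded locally uniformly in $Z$. Hence, for large $V$, the compact set $Z(\overline\Omega)$ lies in the interior $\mathcal O$ of the convex hull of $\mathcal K=\{k(w):|w|\le V\}$.

\smallskip\noindent
{\bf Segments.} By Carath\'eodory's theorem, any $Z\in\mathcal O$ is a convex combination $\sum\theta_ik_i$ of a bounded number of points of $\mathcal K$. Let $\theta_0$ be the largest weight, and choose $i$ maximizing $\theta_i|k_i-k_0|$. The segment with endpoints $Z\pm\frac12\theta_i(k_i-k_0)$ lies in $\mathcal O$ and has length at least $c\operatorname{dist}(Z,\mathcal K)$.

\smallskip\noindent
{\bf Waves.} With $a=w_1-w_2$ and $b=\frac12(w_1+w_2)$,
\[
k(w_1)-k(w_2)=\Big(a,\ a\otimes b+b\otimes a,\ (a\cdot b)b+\big(\tfrac12|b|^2+\tfrac18|a|^2\big)a\Big).
\]
Since $d\ge3$, there is a unit vector $n$ orthogonal to $a$ and $b$. For a cutoff $\chi$ and $j\to\infty$, put
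\[
g=-j^{-3}\chi\sin(j\,n\cdot\xi),\qquad v=(n\cdot\nabla g)a-(a\cdot\nabla g)n,\qquad\partial_b=b\cdot\nabla,
\]
so that $\Div v=0$. For any $\alpha\in\R$, the fields
\begin{equation}\label{wave}
\begin{aligned}
\tilde q&=\Delta v,\qquad\tilde\Pi=\tilde q\otimes b+b\otimes\tilde q-2\nabla^s(\partial_b+d+1)v,\\
\tilde Q&=(b\cdot\tilde q)b+\alpha\tilde q-\nabla(\partial_b+d+2)(b\cdot v)
\end{aligned}
\end{equation}
solve \eqref{pert}. As $\partial_b$ annihilates the phase, they equal
\[
\chi\cos(j\,n\cdot\xi)\,\big(a,\ a\otimes b+b\otimes a,\ (a\cdot b)b+\alpha a\big)+O(1/j).
\]
We take $\alpha=\frac12|b|^2+\frac18|a|^2+h(\xi_0)$. By \eqref{Z}, the corresponding change of $Z$ near $\xi_0$ has the direction $k(w_1)-k(w_2)$, up to an arbitrarily small error.

\smallskip\noindent
{\bf Category argument.} Let $\mathcal X_0$ be the set of solutions $Y\in C_c^\infty(\Omega)$ of \eqref{pert} for which the perturbed field $Z_Y$ takes values in $\mathcal O$. It contains $0$ and is bounded. Its weak closure $\mathcal X$ in $L^2$ is compact and metrizable.

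Given $Y\in\mathcal X_0$, every point has arbitrarily small balls around it in which the above segment, recentred at $Z_Y(\xi)$, stays in a compact subset of $\mathcal O$. Choose finitely many disjoint such balls covering most of $\Omega$, and add the corresponding multiples of \eqref{wave}. This gives $Y_j\in\mathcal X_0$ with
\begin{equation}\label{gain}
Y_j\rightharpoonup Y,\qquad\liminf_j\|Y_j-Y\|_{L^2}^2\ge c\int_\Omega\operatorname{dist}(Z_Y,\mathcal K)^2,
\end{equation}
where $c>0$ is independent of $Y$.

The identity map from $\mathcal X$ to $L^2$ with the norm topology is a pointwise limit of continuous finite rank projections. Its points of continuity are therefore dense. Approximate such a point $Y$ by elements of $\mathcal X_0$ and apply \eqref{gain} along a diagonal sequence. Both sequences converge strongly to $Y$, which forces $Z_Y\in\mathcal K$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

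Apply Lemma \ref{Losc} in each cube $\Omega_i=i+(0,1)^d$, $i\in\mathbb Z^d$. Choose the perturbation with norm at most $e^{-|i|}$ in the dual of $C^1(\overline{\Omega_i})$. The sum of these perturbations is locally bounded and negligible. We obtain a solution of \eqref{p1}--\eqref{p3} with smooth positive density and locally bounded velocity. By Proposition \ref{Psub}, its fluxes differ negligibly from those of the dissipative profile.

The differences $U-\bar U$ and $E(U)-\widehat E(\bar z)$ are negligible as well. After the substitution $\xi=x/t$, they tend to zero in distributions as $t\to0$. The same is true of
\[
0\le\widehat E(\bar z)-E(\bar U)\le C(\tr\fR+\omega),
\]
because $\tr\fR(B_r)=o(r^d)$. Since $\bar U$ satisfies \eqref{init}, we get \eqref{crit} for $U$. Lemma \ref{Linit} shows that the data are attained.

Finally, the available perturbations in one cube converge weakly to zero, while zero is not among them, as $R(z)>0$. There are thus infinitely many solutions, and case (b) holds. \qed

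\subsection{The planar case}

The hypothesis $d\ge3$ was used only to choose $n$. In the plane, the waves must be allowed to move.

\begin{Theorem}[{\bf Discrete self-similarity}]
Let $d=2$, $\gamma>1$, and $\vartheta>1$, and let the data satisfy \eqref{data}. Then \eqref{euler}, \eqref{energy} have a distributional solution in $(0,\infty)\times\R^2$ with $U(\vartheta t,\vartheta x)=U(t,x)$, such that $(U,E(U))(t)\to(U_0,E(U_0))$ in $L^1_{\rm loc}$ as $t\to0$ outside a null set.
\end{Theorem}

\begin{proof}
Only the second alternative of Theorem \ref{alt} needs attention. Let the perturbations depend also on $s=\log t$. This adds $\partial_s\tilde q$ to the second equation in \eqref{pert} and $\frac12\partial_s\tr\tilde\Pi$ to the third. In \eqref{wave}, take $n\perp a$, use the phase $n\cdot(\xi-bs)$, and put $\partial_b=\partial_s+b\cdot\nabla$. The proof of Lemma \ref{Losc} then applies in each box $(0,\log\vartheta)\times\Omega_i$, and we extend the result periodically in $s$.

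In each box, $\partial_s\tilde q$ and $\partial_s\tr\tilde\Pi$ are uniformly bounded in the dual of $C^1(\overline{\Omega_i})$. Hence weak convergence of $\tilde q$ and $\tr\tilde\Pi$ to zero is uniform in $s$ in that dual norm. These two quantities determine the changes of $U$ and $E$, so the data are attained as before.
\end{proof}

\section{Weak--strong uniqueness}\label{S6}

We show that admissibility at infinity is an effective restriction. The next statement applies to constant states and to planar rarefaction waves without vacuum. For bounded solutions with such data, see Feireisl, Kreml \cite{FK}.

\begin{Proposition}[{\bf Weak--strong uniqueness}]
Let $V=(r,rv)$ be a bounded Lipschitz self-similar solution with $\inf r>0$ and $\nabla^sv\ge0$. Then any self-similar entropy solution $U$ with the same data that is admissible at infinity coincides with $V$.
\end{Proposition}

\begin{proof}
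Let $\bar U$ be the associated dissipative profile, and put
\[
\mathfrak e=E(\bar U|V)+\frac\pi{\gamma-1},\qquad
\mathfrak h=E(\bar U|V)\bar u+\big(p(\bar\vr)-p(r)\big)(\bar u-v)+\mathfrak f-(\fR+\pi I)v.
\]
Subtract the field equations multiplied by $\nabla E(V)$ from \eqref{d3}, mollifying this multiplier first. In Dafermos' relative energy computation \cite{Da}, the remainder is the product of $-\nabla^sv$ with a positive semi--definite tensor. Therefore
\begin{equation}\label{rel}
\Div(\mathfrak h-\xi\mathfrak e)+d\,\mathfrak e+K\tr\fR\le C|\nabla\omega|.
\end{equation}
As $\bar u$ is bounded, $|\mathfrak h|\le C_3(\mathfrak e+\tr\fR)$. By the initial conditions, $\mathfrak e(B_L)=o(L^d)$.

Test \eqref{rel} with $\phi=\int_{t_0}^1t^{d-1}\psi(t,t\xi)\D t$, where $\psi=e^{-(C_3t+|x|)/s}$. The contribution of $t=t_0$ vanishes as $t_0\to0$, leaving
\[
\int\psi(1,\xi)\D\mathfrak e+\Big(K-\frac{C_3}s\Big)\int\phi\D\tr\fR\le C.
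\]
Letting $s\to\infty$ shows that $\mathfrak e$ and $\fR$ are finite measures. Hence $\int\nabla\chi_L\cdot\mathrm d(\mathfrak h-\xi\mathfrak e)\to0$ for standard cutoffs $\chi_L=\chi(\cdot/L)$.

The same computation for $U$ gives $\Div H+dE(U|V)\le0$. Here $H-(\mathfrak h-\xi\mathfrak e)$ is a combination of the three flux differences with bounded Lipschitz coefficients, and so is negligible. Thus
\[
d\int\chi_LE(U|V)\le\int H\cdot\nabla\chi_L\to0,
\]
and $U=V$.
\end{proof}

\section{Conclusion}

In three or more dimensions, every Riemann datum \eqref{data} admits a self-similar entropy solution. Either the solution can be chosen with bounded velocity and bounded rate of compression, or there are infinitely many solutions whose oscillations are paid for by dissipated energy.

In the second case the solutions come from convex integration. We do not claim that they are globally bounded, piecewise smooth, or limits of viscous flows. For $d=2$, the argument gives invariance under one dilation, arbitrarily close to the identity, and does not decide whether exact self-similarity can always be achieved.

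\begin{thebibliography}{99}\small
\bibitem{BM} D.~W. Boutros, S. Markfelder. Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data. arXiv:2606.14308.
\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a. Solution semiflow to the isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 235 (2020).
\bibitem{Br} Y. Brenier. The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem. \emph{Comm. Math. Phys.} 364 (2018).
\bibitem{Bz} H. Brezis. \'Equations et in\'equations non lin\'eaires dans les espaces vectoriels en dualit\'e. \emph{Ann. Inst. Fourier} 18 (1968).
\bibitem{CSW} F. Cavalletti, M. Sedjro, M. Westdickenberg. A variational time discretization for compressible Euler equations. \emph{Trans. Amer. Math. Soc.} 371 (2019).
\bibitem{CCHLW} G.-Q. Chen, A. Cliffe, F. Huang, S. Liu, Q. Wang. Global solutions of the two-dimensional Riemann problem with four-shock interactions for the Euler equations for potential flow. arXiv:2305.15224.
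\bibitem{CF} G.-Q. Chen, M. Feldman. Global solutions of shock reflection by large-angle wedges for potential flow. \emph{Ann. of Math.} 171 (2010).
\bibitem{CFX} G.-Q. Chen, M. Feldman, W. Xiang. Low regularity of self-similar solutions of two-dimensional Riemann problems with shocks for the isentropic Euler system. arXiv:2504.07034.
\bibitem{CDK} E. Chiodaroli, C. De Lellis, O. Kreml. Global ill-posedness of the isentropic system of gas dynamics. \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{CS} A. Choffrut, L. Sz\'ekelyhidi Jr. Weak solutions to the stationary incompressible Euler equations. \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{Da} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Ration. Mech. Anal.} 70 (1979).
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).
\bibitem{dR} G. de Rham. \emph{Differentiable Manifolds}. Springer, 1984.
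\bibitem{DiP} R.~J. DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Ration. Mech. Anal.} 88 (1985).
\bibitem{EL} V. Elling, T.-P. Liu. Supersonic flow onto a solid wedge. \emph{Comm. Pure Appl. Math.} 61 (2008).
\bibitem{FK} E. Feireisl, O. Kreml. Uniqueness of rarefaction waves in multidimensional compressible Euler system. \emph{J. Hyperbolic Differ. Equ.} 12 (2015).
\bibitem{All} Global existence of admissible weak solutions for the incompressible Euler equations. Preprint, arXiv:2612.15427.
\bibitem{KM} C. Klingenberg, S. Markfelder. The Riemann problem for the multidimensional isentropic system of gas dynamics is ill-posed if it contains a shock. \emph{Arch. Ration. Mech. Anal.} 227 (2018).
\bibitem{LL} P.~D. Lax, X.-D. Liu. Solution of two-dimensional Riemann problems of gas dynamics by positive schemes. \emph{SIAM J. Sci. Comput.} 19 (1998).
\bibitem{LZ} J. Li, Y. Zheng. Interaction of four rarefaction waves in the bi-symmetric class of the two-dimensional Euler equations. \emph{Comm. Math. Phys.} 296 (2010).
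\bibitem{Ma} S. Markfelder. A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. \emph{Nonlinearity} 37 (2024).
\bibitem{Se} D. Serre. Multidimensional shock interaction for a Chaplygin gas. \emph{Arch. Ration. Mech. Anal.} 191 (2009).
\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{SW} L. Sz\'ekelyhidi Jr., E. Wiedemann. Young measures generated by ideal incompressible fluid flows. \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{TS} R. Temam, G. Strang. Functions of bounded deformation. \emph{Arch. Ration. Mech. Anal.} 75 (1980).
\bibitem{ZZ} T. Zhang, Y. Zheng. Conjecture on the structure of solutions of the Riemann problem for two-dimensional gas dynamics systems. \emph{SIAM J. Math. Anal.} 21 (1990).
\end{thebibliography}

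\end{document}
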